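\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{The singularity category of a monomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every finite-dimensional monomial algebra a computable integer, its width, which is at most the maximal length of a defining relation. We construct a singular equivalence of Morita type with level to an explicit monomial algebra whose Loewy length is the width. We prove that the width is invariant under all singular equivalences between monomial algebras, so this Loewy length is optimal. In particular, a monomial algebra is singularly equivalent to an algebra with radical square zero exactly when its width is at most two.
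\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $k$. Its singularity category $\Dsg(A)$ is the Verdier quotient of the bounded derived category by the perfect complexes \cite{Buc}. It retains the behaviour of the high syzygies of modules \cite{KV}. Two algebras are singularly equivalent if their singularity categories are triangle equivalent, and one would like to find the simplest algebra in a given class.

For algebras with radical square zero, the singularity category is described by Leavitt path algebras \cite{Ch11,Sm,CYang}. X.-W. Chen proved that every quadratic monomial algebra is singularly equivalent to such an algebra \cite[Theorem 4.4]{Ch}. Chen, Liu and Wang \cite{CLW} refined this to a singular equivalence of Morita type with level; see \cite{CX} for recent work on the quadratic case. When longer relations are allowed, Nakayama algebras \cite{CYe,Shen} and Gorenstein monomial algebras \cite{LZ,HU} are known to be singularly equivalent to selfinjective Nakayama algebras. The descriptions of $\Dsg(A)$ in \cite{CW1,CW2} apply to arbitrary algebras, but they use dg algebras or rings which are in general infinite-dimensional.

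We remove the quadratic hypothesis from Chen's theorem and determine the best possible conclusion. To a monomial algebra $A$ we attach its \emph{width} $w(A)$, which counts mutually overlapping products of relations. If the relations have length at most $d$, then $w(A)\leq d$. The main result, Theorem \ref{thm:main}, has two parts. First, $A$ is singularly equivalent, of Morita type with level, to an explicit monomial algebra of Loewy length $w(A)$. The latter algebra is \emph{locally truncated}: whether a path vanishes depends only on its length and its starting vertex. Second, $w(A)$ is determined by the triangulated category $\Dsg(A)$. Hence no monomial algebra of smaller Loewy length is singularly equivalent to $A$.

The case $d=2$ recovers the singular equivalences of \cite{Ch,CLW}. The conclusion of Chen's theorem turns out to hold precisely when $w(A)\leq 2$; see Corollary \ref{cor:two}. We also show that $\Dsg(A)$ is Hom-finite precisely when $A$ is singularly equivalent to a selfinjective Nakayama algebra. This covers both the Nakayama case and the Gorenstein case; see Corollary \ref{cor:finite}.

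The construction adapts higher block presentations and shift equivalence from symbolic dynamics \cite{LM}. For earlier uses of such ideas, compare \cite{HS} on graded monomial algebras and \cite{NI} on algebras with radical square zero. The iteration of the function $f_x$ below is modelled on the theory of Nakayama algebras \cite{CYe,Shen,Sen}. The key step towards invariance, Lemma \ref{lem:key}, was suggested by the fact that the conductor of a curve singularity annihilates the stable category of maximal Cohen--Macaulay modules \cite{HW}.

Section 2 relates syzygies to the powers of the defining ideal. Section 3 introduces the width and the block algebras. The main theorem is stated and proved in Section 4. Section 5 contains its consequences, together with examples marking its limits.

\section{Syzygies and the powers of an ideal}

In this section, we fix notation and give a criterion for singular equivalence. Modules are finitely generated right modules unless stated otherwise, and paths are composed from left to right.

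Let $Q$ be a finite quiver, $H=kQ$ its path algebra, and $J$ the ideal generated by the arrows. An ideal is \emph{monomial} if it is spanned by paths. A \emph{monomial algebra} is a quotient $A=H/I$, where $I$ is monomial and
$$J^D\subseteq I\subseteq J \quad\text{for some } D\geq 1.$$
Thus we allow arrows in $I$; deleting them gives the ordinary quiver of $A$. Adding a loop at each sink and putting it into $I$ does not change $A$. We therefore assume, unless stated otherwise, that \emph{$Q$ has no sinks}.

The algebra $H$ is hereditary. A submodule of finite codimension in a finitely generated projective $H$-module is again finitely generated projective. Hence the $A$-$A$-bimodule $I/I^2$ is projective on each side, and its $n$-th tensor power is $I^n/I^{n+1}$. Put $S=kQ_0$. Applying $A\otimes_H-\otimes_HA$ to the standard bimodule resolution of $H$ gives the exact sequence
\begin{equation}\label{eq:res}
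0\longrightarrow I/I^2\longrightarrow A\otimes_SkQ_1\otimes_SA\longrightarrow A\otimes_SA\longrightarrow A\longrightarrow 0;
\end{equation}
see \cite{BK}. By splicing, $I^n/I^{n+1}$ is stably isomorphic to the bimodule syzygy $\Omega^{2n}_{A^e}(A)$.

Consider the exact functor $T=-\otimes_AI/I^2$, which preserves projective modules. By (\ref{eq:res}), it induces $\Omega^2$ on the stable module category and, compatibly, the auto-equivalence $\Sigma^{-2}$ on $\Dsg(A)$. Recall that $\Dsg(A)$ is the stabilization of the stable module category with respect to $\Omega$; see \cite{KV} and \cite[Corollary 3.9]{Bel}. We use this result in the following form.

\begin{lem}\label{lem:KV}
The following statements hold for all sufficiently large $n$, depending on the given data.
\begin{enumerate}
\item For an object $X$ of $\Dsg(A)$, the object $T^nX$ is isomorphic to a module.
\item For a morphism $g$ in $\Dsg(A)$ between modules, $T^ng$ is represented by a module homomorphism.
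\item If a module homomorphism $h$ vanishes in $\Dsg(A)$, then $T^nh$ factors through a projective module. \hfill $\square$
\end{enumerate}
\end{lem}

Following \cite{ZW}, a \emph{singular equivalence of Morita type with level $l$} between $A$ and $B$ is a pair of bimodules ${}_AU_B$ and ${}_BV_A$, finitely generated projective on each side, such that $U\otimes_BV$ and $V\otimes_AU$ are stably isomorphic to $\Omega^l_{A^e}(A)$ and $\Omega^l_{B^e}(B)$, respectively. In this case $-\otimes_AU$ induces a triangle equivalence $\Dsg(A)\rightarrow\Dsg(B)$.

\begin{lem}\label{lem:context}
Let $A=H/I$ and $B=H'/I'$ be monomial algebras, with sinks allowed. Let ${}_HU_{H'}$ and ${}_{H'}V_H$ be bimodules which are finitely generated projective on each side. Assume that $IU=UI'$ and $I'V=VI$, and that there are bimodule isomorphisms
$$U\otimes_{H'}V\simeq I^m,\qquad V\otimes_HU\simeq I'^m.$$
Then $\bar U=U/IU$ and $\bar V=V/VI$ define a singular equivalence of Morita type with level $2m$.
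\end{lem}

\begin{proof}
We have $\bar U=A\otimes_HU=U\otimes_{H'}B$, so $\bar U$ is projective on each side, and so is $\bar V$. Moreover, $\bar U\otimes_B\bar V\simeq U\otimes_{H'}V\otimes_HA\simeq I^m/I^{m+1}$. The other tensor product is computed in the same way.
\end{proof}

\section{The width and the block algebras}

In this section, we construct a family of monomial algebras which are singularly equivalent to $A=H/I$, and we compute their Loewy lengths.

For a finite or infinite path $x=\alpha_1\alpha_2\cdots$, write $x[a,b]=\alpha_{a+1}\cdots\alpha_b$. A path in a monomial ideal is \emph{minimal} if none of its proper subpaths lies in that ideal. The occurrences of such minimal paths in $x$ are never nested. They are therefore linearly ordered, by their starting points or equivalently by their end points.

For an infinite path $x$, define $f=f_x\colon\mathbb{N}\rightarrow\mathbb{N}$ by
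$$f(a)=\min\{b\mid x[a,b]\in I\}.$$
This function is non-decreasing, and $a<f(a)\leq a+D$. We have $x[a,b]\in I^n$ if and only if $b\geq f^n(a)$. It follows that
$$E_n(x)=f^n(\mathbb{N})$$
is the set of end points of the occurrences in $x$ of minimal paths of $I^n$.

Let $w_n$ be the largest number of occurrences of minimal paths of $I^n$ in a path which does not lie in $I^{n+1}$. Every path extends to an infinite one, so
\begin{equation}\label{eq:w}
w_n=\max_x\big|E_n(x)\cap[0,f_x^{n+1}(0))\big|=\max_x\big|f_x^n(\{0,1,\dots,f_x(0)\})\big|-1.
\end{equation}
The last expression shows that $w_0\geq w_1\geq\cdots\geq 1$. We define the \emph{width} of $A$ by
$$w(A)=\min_n w_n.$$
Theorem \ref{thm:main} will show that it does not depend on the presentation.

Note that $w_0$ is the Loewy length of $A$. If the minimal paths of $I$ have length at most $d$, then $w_1\leq d$. Indeed, in a path outside $I^2$, every occurrence of a minimal path of $I$ starts before the first occurrence ends.

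Fix $n,r\geq 0$ and put $K=I^nJ^r$. A \emph{block} is a minimal path of $K$, that is, a minimal path of $I^n$ followed by $r$ further arrows. The quiver $Q_{n,r}$ has the blocks as vertices. Its arrows are the paths in $Q$ which begin and end with a block and contain exactly two occurrences of blocks; such an arrow goes from the first block to the second. This quiver is finite, since all long paths lie in $K$.

For a block $u$, write $(pu)*(uq)=puq$. The paths of $Q_{n,r}$ correspond bijectively to the paths of $Q$ which begin and end with a block, and composition corresponds to $*$. We thus regard $H'=kQ_{n,r}$ as a subspace of $H$ with product $*$. Define the \emph{block algebra}
$$A_{n,r}=H'/I',\qquad I'=H'\cap IK.$$

We will use two elementary observations.
\begin{enumerate}
\item[(B1)] If $u$ is a block, then $qu\in I^jK$ if and only if $q\in I^j$. This holds because no proper suffix of $u$ lies in $K$.
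\item[(B2)] If $\mathfrak b\subseteq J^r$ is a monomial ideal, then every path in $I^n\mathfrak b$ has a suffix which lies in $I^n\mathfrak b$ and begins with a block. Indeed, write the shortest suffix in $I^n\mathfrak b$ as $p_1p_2$ with $p_1\in I^n$, $p_2\in\mathfrak b$ and $p_1$ as short as possible. Then $p_1$ is minimal in $I^n$, and $p_2$ has length at least $r$.
\end{enumerate}
By (B1), the ideal $I'$ contains no trivial path and contains all paths of length $D$ in $Q_{n,r}$. So $A_{n,r}$ is a monomial algebra. If $Q$ has no sinks, then neither does $Q_{n,r}$.

\begin{prop}\label{prop:block}
There is a singular equivalence of Morita type with level $2(n+r)$ between $A$ and $A_{n,r}$. Moreover, $I'^j=H'\cap I^jK$ for all $j\geq 0$. Here $Q$ may have sinks.
\end{prop}

\begin{proof}
Put $m=n+r$, so that $I^m\subseteq K$. Let $U$ be spanned by the paths ending with a block, and $V_0$ by the paths beginning with a block. Put $V=V_0\cap I^m$. These are bimodules, where $H$ acts by concatenation and $H'$ acts by $*$. We have
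\begin{equation}\label{eq:U}
U=\bigoplus_u Hu=\bigoplus_p\, p*H'.
\end{equation}
Here $u$ runs over the blocks, and $p$ runs over the finitely many paths whose only occurrence of a block is at the end. So $U$ is finitely generated projective on each side. The same holds for $V_0$, and hence for its sub-bimodule $V$ of finite codimension. We check the remaining hypotheses of Lemma \ref{lem:context}.

By (B1), we have $I^jU=U\cap I^jK$. Clearly $U*I'\subseteq U\cap IK$. Conversely, (B2) with $\mathfrak b=IJ^r$ shows that a path in $U\cap IK$ has a suffix in $I'$. Hence $IU=U*I'$, and therefore $U\cap I^jK=U*I'^j$. Intersecting with $H'$ gives $H'\cap I^jK=I'^j$.

Next, we claim that $VI=V_0\cap I^{m+1}=I'*V$. The first equality holds because a prefix in $I^m$ of a path in $V_0$ contains the initial block. The inclusion $I'*V\subseteq V_0\cap I^{m+1}$ follows from (B1). Conversely, by (B2) with $\mathfrak b=I^r$, a path in $V_0\cap I^{m+1}$ has the form $qp'$, where $q\in I$ and $p'\in I^m$ begins with a block $u$. It equals $(qu)*p'\in I'*V$.

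By the second decomposition in (\ref{eq:U}), the product $*$ gives an injective bimodule map $U\otimes_{H'}V\rightarrow I^m$. It is surjective by (B2) with $\mathfrak b=I^r$. By the first decomposition, concatenation gives an injective bimodule map $V\otimes_HU\rightarrow H'$. By (B1), its image is $H'\cap I^mK=I'^m$.
\end{proof}

An ideal $\mathfrak c$ of $H$ is \emph{locally truncating} if there is a function $\ell$ on the vertices with $e_v\mathfrak c=e_vJ^{\ell(v)}$ for all $v$. If $I$ has this property, we call $H/I$ \emph{locally truncated}, with \emph{length function} $\ell$.

\begin{lem}\label{lem:trunc}
The algebra $A_{n,r}$ has Loewy length $w_n$. If $r\geq jD$, then $I'^j$ is locally truncating. In particular, $A_{n,r}$ is locally truncated for $r\geq D$. In this case, if $x$ is an infinite path, $c\in E_n(x)$, and $v$ is the block of $x$ ending at $c+r$, then
\begin{equation}\label{eq:ell}
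\ell(v)=\big|E_n(x)\cap(c,f_x(c)]\big|.
\end{equation}
\end{lem}

\begin{proof}
Let $x$ be an infinite path beginning with a block $v$. Write $E_n(x)=\{c_0<c_1<\cdots\}$, so that $c_0=f^n(0)$. The path of length $s$ in $Q_{n,r}$ along $x$ is $x[0,c_s+r]$. By Proposition \ref{prop:block}, it lies in $I'^j$ if and only if $c_s\geq f^j(c_0)$. The least such $s$ is $|E_n(x)\cap(c_0,f^j(c_0)]|$. This number depends only on $x[0,c_0+jD]$, and so only on $v$ if $r\geq jD$. This proves the second assertion and (\ref{eq:ell}).

For the first assertion, take $j=1$ and compare with (\ref{eq:w}). In (\ref{eq:w}) we may assume that $x$ begins with a block, by deleting the part of $x$ before its first block.
\end{proof}

\begin{lem}\label{lem:cycle}
Let $r\geq D$, let $h$ be the number of vertices of $Q_{n,r}$, and put $N=w_n$. If $w_{n+h}=N$, then $Q_{n,r}$ has an oriented cycle on which $\ell$ is constantly $N$.
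\end{lem}

\begin{proof}
By (\ref{eq:w}), there are an infinite path $x$ and integers $0=a_0<a_1<\cdots<a_N=f(0)$ with distinct images under $f^{n+h}$. Extend this sequence by $a_{s+N}=f(a_s)$, and put $c_s=f^n(a_s)\in E_n(x)$. Then
$$c_0<c_1<\cdots<c_{(h+1)N}\quad\text{and}\quad f(c_s)=c_{s+N}.$$
By Lemma \ref{lem:trunc}, the interval $(c_s,f(c_s)]$ contains at most $N$ elements of $E_n(x)$. For $s\leq hN$, these elements are therefore exactly $c_{s+1},\dots,c_{s+N}$. So the blocks ending at $c_s+r$, for $0\leq s\leq hN$, form a path in $Q_{n,r}$ along which $\ell=N$. This path repeats a vertex.
\end{proof}

\section{The singularity category of a monomial algebra}

In this section, we recover the width from the singularity category and prove the main result.

\begin{thm}\label{thm:main}
Let $A=kQ/I$ be a monomial algebra whose minimal relations have length at most $d$.
\begin{enumerate}
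\item We have $w(A)\leq d$. If $w_n=w(A)$ and $r\geq D$, then $A_{n,r}$ is a locally truncated algebra of Loewy length $w(A)$, and there is a singular equivalence of Morita type with level $2(n+r)$ between $A$ and $A_{n,r}$.
\item Singularly equivalent monomial algebras have the same width. Consequently, $w(A)$ is the least Loewy length of a monomial algebra which is singularly equivalent to $A$.
\end{enumerate}
\end{thm}

In (2), the triangle equivalence is arbitrary; it need not be induced by a bimodule. The algebra $k[t]/(t^d)$ shows that the bound $w(A)\leq d$ is sharp.

Let $\mathcal T$ be a triangulated category and let $N\geq 2$. An \emph{$N$-chain} $X$ is a sequence of morphisms
$$0=X_N\longrightarrow X_{N-1}\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=0.$$
For $i\leq j$, denote the composite $X_j\rightarrow X_i$ by $\phi_{i,j}$. We call $X$ \emph{regular} if there are morphisms $\mu_i\colon X_i\rightarrow X_{i+1}$ such that
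\begin{equation}\label{eq:reg}
\phi_{1,N-1}=\sum_{i=1}^{N-2}\phi_{1,i+1}\circ\mu_i\circ\phi_{i,N-1}.
\end{equation}
For $N=2$ this says that $X_1=0$, and for $N=3$ it is von Neumann regularity of $\phi_{1,2}$. This definition makes sense in any additive category.

A \emph{retract} of $X$ is an $N$-chain $X'$ with morphisms of chains $\iota\colon X'\rightarrow X$ and $\pi\colon X\rightarrow X'$ such that $\pi\iota=1$. Retracts of regular chains are regular. A \emph{ladder} on $X$ is a family $\xi_i\colon X_i\rightarrow\Sigma X_{i+2}$, for $0\leq i\leq N-2$, such that
$$\Sigma(\phi_{i+1,i+2})\circ\xi_i=\xi_{i-1}\circ\phi_{i-1,i}\qquad(1\leq i\leq N-2).$$
It \emph{vanishes on} the retract $X'$ if $\Sigma(\pi_{i+2})\circ\xi_i\circ\iota_i=0$ for all $i$. Finally, $X$ is \emph{essential} if every ladder on $X$ vanishes on some non-regular retract of $X$.

All these notions are preserved by triangle equivalences. In particular, in a singularity category we may apply powers of $T$ freely.

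Let $B=H/I$ be a monomial algebra. A \emph{flag} $Z$ is a projective $B$-module $Z_0$ with submodules
$$Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_N=0.$$
A morphism of flags is a homomorphism $Z_0\rightarrow Z'_0$ sending each $Z_i$ into $Z'_i$. The functor $T$ acts on flags. A flag defines an $N$-chain in $\Dsg(B)$, and the connecting morphisms give natural isomorphisms $Z_0/Z_i\simeq\Sigma Z_i$ in $\Dsg(B)$.

\begin{lem}\label{lem:flag}
After applying a power of $T$, any given $N$-chain in $\Dsg(B)$ is isomorphic to the chain of a flag, and any given morphism between the chains of two flags is induced by a morphism of flags.
\end{lem}

\begin{proof}
Let $X$ be an $N$-chain. By Lemma \ref{lem:KV}, we may represent $\Sigma X$ by module homomorphisms $Y_{N-1}\rightarrow\cdots\rightarrow Y_1$. Adding projective summands to $Y_2,Y_3,\dots$ in turn, we make them surjective. Choose an epimorphism $Z_0\rightarrow Y_{N-1}$ with $Z_0$ projective, and let $Z_i$ be the kernel of $Z_0\rightarrow Y_i$. This is the required flag.

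Similarly, we may represent a morphism of chains by homomorphisms $g_i\colon Z_0/Z_i\rightarrow Z'_0/Z'_i$ whose squares commute stably. The defect of the square between $g_i$ and $g_{i+1}$ factors through a projective module. So it lifts to a map $Z_0/Z_{i+1}\rightarrow Z'_0/Z'_{i+1}$ with the same property. Correcting $g_2,g_3,\dots$ in turn by these lifts, we make all squares commute. It remains to lift $g_{N-1}$ to $Z_0\rightarrow Z'_0$.
\end{proof}

The next lemma is the key step. In it, we replace $H$ by its $J$-adic completion and each ideal by its closure; this changes neither $B$ nor $T$. The completed algebra is semiperfect with radical $J$. Since $J$ is finitely generated projective, a submodule of finite colength in a finitely generated projective module is again finitely generated projective.

\begin{lem}\label{lem:key}
Assume that $J^{N-1}\subseteq I$ and that $I^N$ is locally truncating. Let $P_0$ be a finitely generated projective $H$-module with submodules $P_0\supseteq P_1\supseteq\cdots\supseteq P_N=P_0I$. Then there are homomorphisms
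$$\theta_i\colon P_{i-1}I^N\longrightarrow P_iI^N\qquad(1\leq i\leq N)$$
such that $\theta_1+\cdots+\theta_N$ restricts to the identity on $P_{N-1}I^N$.
\end{lem}

\begin{proof}
Write $e_vI^N=e_vJ^{\lambda(v)}$, and note that $\lambda(v)\geq N$. For $0\leq s\leq N$, consider the two-sided ideal $\fa_s=\{h\in H\mid hJ^s\subseteq I^N\}$. Since $Q$ has no sinks, $e_v\fa_s=e_vJ^{\lambda(v)-s}$. Hence $\fa_sJ^s=I^N$, and $\fa_sJ=\fa_{s-1}$ for $s\geq1$.

Let $p$ be a path in $I^N$, and continue it by a path $q$ of length $N-1$. Then $pq\in I^{N+1}=I\fa_{N-1}J^{N-1}$, so $p\in I\fa_{N-1}$. This proves that
\begin{equation}\label{eq:a}
\fa_0\subseteq I\fa_{N-1}=I\fa_NJ.
\end{equation}

Put $G_i=P_i\fa_i$ and $G=G_1+\cdots+G_N$. The module $G$ is finitely generated projective. By (\ref{eq:a}), we have $G_0\subseteq G_NJ\subseteq GJ$. Put $F_i=GJ+G_1+\cdots+G_i$, so that $F_0=GJ$, $F_N=G$ and $G_i\subseteq F_i$ for $0\leq i\leq N$.

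In the semisimple module $F_i/GJ$, choose a complement $C_i$ of $F_{i-1}/GJ$ inside the image of $G_i$. Lift a projective cover $M_i\rightarrow C_i$ to a map $M_i\rightarrow G_i$. The sum $\bigoplus_{i=1}^N M_i\rightarrow G$ is an isomorphism on tops, and hence an isomorphism. Thus
$$G=M_1\oplus\cdots\oplus M_N,\qquad M_i\subseteq G_i,\qquad F_i=GJ+M_1+\cdots+M_i.$$
Let $\theta_i$ be the projection onto $M_i$. Then
$$\theta_i(G_{i-1})\subseteq\theta_i(F_{i-1})\subseteq M_iJ\subseteq G_iJ.$$
Multiplying by $J^{i-1}$ gives $\theta_i(P_{i-1}I^N)\subseteq P_iI^N$. Finally, $\sum_i\theta_i=1$ on $G$.
\end{proof}

\begin{prop}\label{prop:upper}
If $J^{N-1}\subseteq I$ and $I^N$ is locally truncating, then $\Dsg(B)$ has no essential $N$-chain.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flag}, it suffices to consider the chain of a flag. Write the flag as $(P_i/P_N)_i$, with $P_i$ as in Lemma \ref{lem:key}. Since $I^N$ is projective as a left $H$-module, $T^N$ sends this flag to $Z_i=L_i/L_N$, where $L_i=P_iI^N$. We show that the chain of $Z$ is not essential.

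For $0\leq i\leq N-2$, put $\sigma_i=\theta_1+\cdots+\theta_{i+1}\colon L_i\rightarrow L_1$. On $L_{N-1}$ we have $\sigma_i=1-\theta_{i+2}-\cdots-\theta_N$, so $\sigma_i(L_N)\subseteq L_{i+2}$. Therefore $\sigma_i$ induces a homomorphism $\xi_i\colon Z_i\rightarrow Z_0/Z_{i+2}$. Since $\theta_j(L_{j-1})\subseteq L_j$, these maps have the following properties:
\begin{enumerate}
\item[(a)] $\xi_i$ and $\xi_{i-1}$ induce the same map $Z_i\rightarrow Z_0/Z_{i+1}$;
\item[(b)] the image of $\xi_0$ lies in $Z_1/Z_2$;
\item[(c)] $\xi_{N-2}\colon Z_{N-2}\rightarrow Z_0$ restricts to the inclusion on $Z_{N-1}$.
\end{enumerate}
By (a), they define a ladder. Suppose that it vanishes on a retract $(X',\iota,\pi)$. We claim that $X'$ is regular.

Properties (a)--(c) are preserved by $T$. By Lemmas \ref{lem:KV} and \ref{lem:flag}, we may thus assume that $X'$ is the chain of a flag $Z'$, that $\iota$ and $\pi$ are morphisms of flags, and that each map $\pi\xi_i\iota\colon Z'_i\rightarrow Z'_0/Z'_{i+2}$ factors through a projective module. This map then lifts to $\eta_i\colon Z'_i\rightarrow Z'_0$.

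By (a), the difference $\mu_i=\eta_i-\eta_{i-1}$ maps $Z'_i$ into $Z'_{i+1}$. By (b), the map $\eta_0$ sends $Z'_0$ into $Z'_1$. By (c), we obtain an equality of maps $Z'_{N-1}\rightarrow Z'_1$:
$$\pi\iota=\eta_{N-2}=\eta_0+\mu_1+\cdots+\mu_{N-2}.$$
In $\Dsg(B)$, the left side equals $\phi_{1,N-1}$. The term $\eta_0$ vanishes there, because it factors through $Z'_0$. This is (\ref{eq:reg}), and the claim follows.
\end{proof}

\begin{prop}\label{prop:lower}
Let $B=H/I$ be locally truncated with length function $\ell\leq N$, where $N\geq 2$. If $\ell$ is constantly $N$ on some oriented cycle, then $\Dsg(B)$ has an essential $N$-chain.
\end{prop}

\begin{proof}
For a vertex $v$ on the cycle, consider the flag $Z^v_i=e_vJ^i/e_vJ^N$. For a path $p$ of length $N$ starting at $v$, let $p_i$ be the vertex reached after $i$ arrows. Then
\begin{equation}\label{eq:dec}
e_vJ^iI=\bigoplus_p\, pJ^{\,i+\ell(p_i)-N}\qquad(0\leq i\leq N).
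\end{equation}
So the flag $TZ^v$ is a direct sum of flags indexed by these paths $p$. If $p$ follows the cycle, the summand is $Z^{p_N}$. By induction, for every $n$ the flag $T^nZ^v$ has a direct summand $Z^u$ with $u$ on the cycle.

We establish two facts about $Z=Z^v$ in the stable module category. Note that $Z_iJ=Z_{i+1}$. Since there are no sinks, $Z_i$ consists precisely of the elements of $Z_0$ annihilated by $J^{N-i}$.

\emph{The chain $Z_{N-1}\rightarrow\cdots\rightarrow Z_1$ is not stably regular.} Any homomorphism $Z_i\rightarrow Z_{i+1}$ annihilates $Z_{N-1}=Z_iJ^{N-1-i}$. So (\ref{eq:reg}) would imply that the inclusion $Z_{N-1}\rightarrow Z_1$ factors through a projective module. Let $\alpha q$ be a path of length $N-1$ from $v$ along the cycle, where $\alpha\colon v\rightarrow u$ is an arrow. The direct summand $\alpha B$ of $Z_1$ is isomorphic to $e_uB/e_u\rad^{N-1}B$. The composite $Z_{N-1}\rightarrow\alpha B$ would lift to $e_uB$, and the lift would send $\alpha q$ to an element $z\in q+e_u\rad^{N-1}B$ with $zJ=0$. But $\ell(u)=N$, so $z\beta=q\beta\neq 0$ for any arrow $\beta$ continuing $q$. This is a contradiction.

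\emph{If homomorphisms $\xi_i\colon Z_i\rightarrow Z_0/Z_{i+2}$ satisfy the ladder equations stably, then they are all stably zero.} We first show by induction that $\xi_i(Z_i)\subseteq Z_i/Z_{i+2}$. This is trivial for $i=0$. For $i\geq1$, the induction hypothesis gives $\xi_{i-1}(Z_i)=\xi_{i-1}(Z_{i-1})J\subseteq Z_i/Z_{i+1}$. The difference $\xi_i-\xi_{i-1}\colon Z_i\rightarrow Z_0/Z_{i+1}$ lifts to $Z_0$. Its image lies in $Z_i/Z_{i+1}$, because $Z_iJ^{N-i}=0$. This completes the induction. Now $Z_i$ is the direct sum of the modules $pB$, where $p$ runs over the paths of length $i$ starting at $v$, so it is projective over $B/\rad^{N-i}B$. Hence $\xi_i$ lifts along $Z_i\rightarrow Z_i/Z_{i+2}$, and so factors through $Z_0$.

If the chain of some $Z^u$ were regular in $\Dsg(B)$, then by Lemma \ref{lem:KV} the chain of some $T^nZ^u$ would be stably regular. So would all its direct summands, contradicting the first fact.

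Finally, let $\xi$ be a ladder on the chain of $Z^v$ in $\Dsg(B)$. For large $n$, the ladder $T^n\xi$ is represented by homomorphisms satisfying the ladder equations stably. By the second fact, it vanishes on a direct summand $Z^u$ of $T^nZ^v$, which we have just seen to be non-regular. Applying $T^{-n}$, we conclude that the chain of $Z^v$ is essential.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}\quad
Part (1) follows from the inequality $w_1\leq d$, Proposition \ref{prop:block} and Lemma \ref{lem:trunc}.

For (2), put $w=w(A)$ and choose $n$ with $w_n=w$. If $N>w$, then $A_{n,ND}$ satisfies the hypotheses of Proposition \ref{prop:upper}, by Lemma \ref{lem:trunc}. So $\Dsg(A)$ has no essential $N$-chain. If $w\geq 2$, then $A_{n,D}$ satisfies the hypotheses of Proposition \ref{prop:lower} with $N=w$, by Lemma \ref{lem:cycle}. So $\Dsg(A)$ has an essential $w$-chain. Therefore
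$$w(A)=\max\big(\{1\}\cup\{N\geq 2\mid \Dsg(A)\text{ has an essential $N$-chain}\}\big),$$
and the right side is invariant under triangle equivalences. The last assertion follows from (1), since the width of a monomial algebra is at most its Loewy length. \hfill$\square$

\begin{rem}
The width is computable. Each $w_n$ is found by inspecting finitely many paths. Let $h$ be the number of vertices of $Q_{n,D}$. If $w_{n+h}=w_n$, then $w(A)=w_n$: this is trivial if $w_n=1$, and otherwise follows from Lemma \ref{lem:cycle}, Proposition \ref{prop:lower} and the formula above. If $w_{n+h}<w_n$, replace $n$ by $n+h$. Starting from $n=1$, this process stops after at most $d$ steps.
\end{rem}

\section{Consequences and examples}

In this section, we apply Theorem \ref{thm:main} to a monomial algebra $A=kQ/I$ and examine how far it can be pushed. Note first that $w(A)=1$ if and only if $\Dsg(A)=0$, that is, $A$ has finite global dimension.

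\begin{cor}\label{cor:two}
The following statements are equivalent.
\begin{enumerate}
\item $w(A)\leq 2$.
\item $A$ is singularly equivalent to a finite-dimensional algebra with radical square zero.
\item Every morphism $\phi$ in $\Dsg(A)$ satisfies $\phi=\phi\psi\phi$ for some $\psi$.
\end{enumerate}
In this case, the equivalence in (2) can be chosen of Morita type with level.
\end{cor}

\begin{proof}
Theorem \ref{thm:main}(1) gives ``(1)$\Rightarrow$(2)'' and the last sentence. Over an algebra with radical square zero, all syzygies are semisimple. So every morphism in its singularity category is, up to shift, represented by a map between semisimple modules. This gives ``(2)$\Rightarrow$(3)''; compare \cite{Ch11}. Under (3), every $N$-chain with $N\geq 3$ is regular: choose $\mu_1$ with $\phi_{1,2}\mu_1\phi_{1,2}=\phi_{1,2}$, and take the other $\mu_i$ to be zero. No such chain is essential, so (1) holds.
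\end{proof}

Under these conditions, \cite{Ch11,CYang} describe $\Dsg(A)$ as in \cite[Section 5]{Ch}: it is the category of finitely generated graded projective modules over a Leavitt path algebra. The relevant quiver is obtained from the ordinary quiver of $A_{n,0}$, for any $n$ with $w_n\leq2$, by repeatedly deleting sinks.

\begin{exm}
Let $A$ be quadratic monomial, with relation quiver $\mathcal R_A$ as in \cite{Ch}. We use admissible presentations, possibly with sinks. Both $A_{1,0}$ and $(k\mathcal R_A/J^2)_{0,1}$ are the algebra with radical square zero on the line quiver of $\mathcal R_A$. So Proposition \ref{prop:block} recovers the singular equivalence between $A$ and $k\mathcal R_A/J^2$ of \cite{Ch,CLW}.
\end{exm}

\begin{exm}
The algebra $A=k\langle x,y\rangle/(x^2,y^2,xyx)$ is not quadratic, but $w_1=2$. The ordinary quiver of $A_{1,0}$ has three vertices $x^2$, $xyx$ and $y^2$. Its arrows are the loops $x^3$, $xyxyx$ and $y^3$, together with
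$$x^2yx\colon x^2\rightarrow xyx,\qquad xyx^2\colon xyx\rightarrow x^2.$$
Thus $A$ is singularly equivalent to the algebra with radical square zero on this quiver.
\end{exm}

In the next result, a Nakayama algebra need not be connected.

\begin{cor}\label{cor:finite}
The category $\Dsg(A)$ is Hom-finite if and only if $A$ is singularly equivalent to a selfinjective Nakayama algebra.
\end{cor}

\begin{proof}
The ``if'' part is clear. Assume that $\Dsg(A)$ is Hom-finite. Let $\mathcal E_n$ be the set of infinite paths $x$ with
$$f_x^n(0)<f_x^n(1)<f_x^{n+1}(0).$$
These sets form a decreasing sequence of closed subsets in the compact space of infinite paths. Put $\mathcal E=\bigcap_n\mathcal E_n$.

The module $T^n(H/J)=I^n/JI^n$ is the direct sum of the modules $S_p=pH/(pH\cap JI^n)$, where $p$ runs over the paths in $I^n$ having no proper prefix in $I^n$. Let $x\in\mathcal E$ and $p(n)=x[0,f^n(0)]$. Then $S_{p(n)}$ has simple top. It is not projective, because the path $x[f^n(0),f^n(1)]\notin I$ annihilates its generator. Moreover, $S_{p(n+1)}$ is a direct summand of $TS_{p(n)}$. So $S_{p(n)}$ is nonzero in $\Dsg(A)$. Distinct elements of $\mathcal E$ give distinct summands for large $n$. Hence $|\mathcal E|\leq\dim{\rm End}_{\Dsg(A)}(H/J)<\infty$.

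For $x\in\mathcal E$, there is $c$ with $f(0)\leq c<f(1)$ such that $f^n(c)<f^n(c+1)$ for all $n$. We also have $f^n(c+1)\leq f^{n+1}(1)<f^{n+2}(0)\leq f^{n+1}(c)$. So the proper tail of $x$ starting at $c$ lies in $\mathcal E$. As $\mathcal E$ is finite, its elements are eventually periodic. Choose $s\geq1$ such that each of them has period $s$ after its first $s$ arrows. By compactness, there is $n$ such that for every $x\in\mathcal E_n$, the path $x[0,2s+D]$ is a prefix of an element of $\mathcal E$.

Consider a two-sided infinite path in the ordinary quiver of $A_{n,0}$, and let $y$ be the corresponding two-sided infinite path in $Q$. If a block of $y$ starts at $a$, then it ends at $f^n(a)$, and the next block ends at $f^n(a+1)$. The arrow joining them is not in $I'$, so the tail of $y$ at $a$ lies in $\mathcal E_n$. By (B1), consecutive blocks start less than $D$ apart. By the choice of $n$, the path $y$ has period $s$.

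Thus every two-sided infinite path in the ordinary quiver of $A_{n,0}$ is periodic. Repeatedly deleting sources and sinks from this quiver therefore leaves a disjoint union of basic cycles. These deletions preserve the singularity category; see \cite[Theorem 4.1]{Ch09} or \cite[Examples 3.3 and 3.4]{Ch}. We may thus assume that $Q$ is a basic cycle. Then so is $Q_{n,D}$, and for large $n$ its length function is constant by Lemma \ref{lem:cycle}. So $A_{n,D}$ is a selfinjective Nakayama algebra.
\end{proof}

One might hope to make the length function in Theorem \ref{thm:main} constant on each connected component. This is impossible in general.

\begin{exm}
Let $Q$ have a loop $\alpha$ at a vertex $1$, a loop $\beta$ at a vertex $2$, and an arrow $\gamma\colon 1\rightarrow 2$. Let $A$ be locally truncated with $\ell(1)=3$ and $\ell(2)=2$. We claim that $A$ is not singularly equivalent to any finite product of algebras $C=k\Gamma/J^N$ with $N\geq2$. Consider the following property of a category.
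\begin{enumerate}
\item[($*$)] For every morphism $\phi$ there is $\psi$ such that the identity of no nonzero object factors through $\phi-\phi\psi\phi$.
\end{enumerate}

We first check ($*$) for $\Dsg(C)$; it then passes to finite products. Deleting sinks, we may assume that $\Gamma$ has none. Second syzygies over a monomial algebra are direct sums of modules generated by paths \cite[Theorem I]{Zim}. So we may assume that $\phi$ is a homomorphism between direct sums of modules $e_vC/e_v\rad^iC$. Choose $\psi$ such that $\rho=\phi-\phi\psi\phi$ lies in the radical of the module category. The functor $T$ sends $e_vC/e_v\rad^iC$ to a direct sum of modules of this form with the same $i$, and it commutes with taking radicals of modules. Hence every $T^n\rho$ is a radical morphism, and ($*$) follows from Lemma \ref{lem:KV}.

Now let $\phi\colon e_1A/e_1\rad^2A\rightarrow S_1$ be the projection onto the simple top. By (\ref{eq:dec}), the summand of $T\phi$ indexed by $\alpha^3$ is $\phi$. The summand indexed by $\alpha\gamma\beta$ is the identity of the simple module $S_2$, which is nonzero in $\Dsg(A)$. Given $\psi$, choose $n$ such that $T^n\psi$ is represented by a module homomorphism. The component of $T^n(\phi-\phi\psi\phi)$ on the summand indexed by $\alpha^{3n}$ is $\phi-\phi\psi_0\phi$ for some homomorphism $\psi_0$. Since $\phi$ does not split, $\phi\psi_0=0$. So the identity of $S_2$ factors through $T^{n+1}(\phi-\phi\psi\phi)$, and ($*$) fails for $\Dsg(A)$.
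\end{exm}

\begin{exm}
If $w(A)\leq 3$, then by Corollary \ref{cor:two} the Loewy length $w(A)$ is minimal among all finite-dimensional algebras singularly equivalent to $A$. For larger widths, the restriction to monomial algebras in Theorem \ref{thm:main}(2) is needed. The symmetric Nakayama algebra with $N-1$ simple modules and Loewy length $N\geq4$ has width $N$. By \cite{Ric}, it is derived equivalent to the Brauer tree algebra of a line with $N-1$ edges and multiplicity one, which has Loewy length three.
\end{exm}

\end{document}
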